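\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}

\title[A short proof of the Kalaj--Liu--Zhu theorem]
{A short proof of the Kalaj--Liu--Zhu theorem\\
on harmonic quasiconformal annulus mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kalaj, Liu and Zhu recently disproved a conjecture of Iwaniec, Kovalev and Onninen. They showed
that, whenever $1<s<S$, some harmonic orientation-preserving diffeomorphism
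$h:A(1,s)\to A(1,S)$ has smaller dilatation than the radial one:
\[
\norm{\omega_h}_\infty<\kappa=\frac{S-s}{S-s^{-1}}.
\]
We give a short elementary proof. The boundary values are built from a Blaschke factor, whose
Fourier series is geometric, and the single pointwise inequality $|h_{\bar z}|<\kappa\re h_z$
gives both the dilatation bound and injectivity. Bessel functions, the maximum principle for the
dilatation and degree theory are not needed.
\end{abstract}

\maketitle

\section{Background and motivation}

By Gr\"otzsch's theorem, a $K$-quasiconformal map changes the modulus of an annulus by a factor of
at most $K$. Harmonic homeomorphisms of circular annuli are subject to a one-sided restriction,
conjectured by Nitsche \cite{Nitsche1962} and proved by Iwaniec, Kovalev and Onninen
\cite{IKO2011}. For maps that are both harmonic and quasiconformal, the same three authors found
the sharp lower bound for the modulus of the target, and predicted an upper bound \cite{IKO2012}.

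Let $A(r,R)=\{z\in\C:r<|z|<R\}$, and write $z=\rho e^{i\theta}$ and
$\norm{Dh}=|h_z|+|h_{\bar z}|$. An orientation-preserving harmonic diffeomorphism $h$ has second
complex dilatation $\omega_h=\overline{h_{\bar z}}/h_z$. It is $K$-quasiconformal exactly when
$\norm{\omega_h}_\infty\le k=(K-1)/(K+1)$. With both inner radii scaled to $1$, the prediction
reads as follows.

\begin{conjecture}[\cite{IKO2012}, Conjecture~1.8]\label{conj:iko}
If there is a $K$-quasiconformal harmonic homeomorphism of $A(1,s)$ onto $A(1,S)$, then
\begin{equation}\label{eq:upper}
S\le\frac{K+1}{2}s-\frac{K-1}{2s}.
\end{equation}
\end{conjecture}

The right-hand side equals $(s-k/s)/(1-k)$ and is at least $s$, so only the case $S>s$ is in
question. From now on we fix $1<s<S$. Solving \eqref{eq:upper} for $k$ gives the equivalent form
\begin{equation}\label{eq:kappa}
k\ge\kappa,\qquad\text{where}\quad\kappa=\frac{S-s}{S-s^{-1}}\in(0,1).
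\end{equation}

Kalaj, Liu and Zhu \cite[Theorem~3.3]{KLZ} found a counterexample for every such pair $(s,S)$.
Their idea, which we keep, is to fix the inner circle and reparametrize the outer one at high
frequency. This decreases the first Fourier coefficient, and the new modes are exponentially small
on the inner circle, where the radial map is most distorted. They use the boundary values
$Se^{i(\theta+t\sin m\theta)}$, with $t\to0$ and $m\asymp\log(1/t)$, and expand them in Bessel
functions. They estimate $\omega_h$ on each boundary circle, and a third estimate shows that
$h_z\ne0$. The maximum principle for $\omega_h$ and a Brouwer degree argument complete their proof.

We reprove their theorem with two changes. The main one is to aim at the stronger inequality
\begin{equation}\label{eq:key}
\kappa\re h_z-|h_{\bar z}|>0\qquad\text{for }1\le|z|\le s.
\end{equation}
This is easier to verify than a bound for a quotient, since adding a function $E$ to $h$ lowers
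the left-hand side by at most $\norm{DE}$. It also implies injectivity. Indeed, once the hole of
the annulus is filled with the identity map, the domain is convex, and the classical argument of
Noshiro \cite{Noshiro1934} and Warschawski \cite{Warschawski1935} applies, in the non-analytic form
given by Mocanu \cite{Mocanu1981}. The second change is to build the boundary values from a
Blaschke factor, so that an exact identity replaces the asymptotic expansions. Rational boundary
values are a familiar way to obtain explicit Fourier coefficients; see \cite{WangZhong} for a
recent use in a different problem on the disk.

Section~\ref{sec:radial} evaluates the left-hand side of \eqref{eq:key} for radial maps.
Section~\ref{sec:main} contains the theorem and its proof, which uses no result from the papers
cited above. Section~\ref{sec:conclusion} relates the new maps to the further conclusions of
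\cite{KLZ}.

\section{The radial model}\label{sec:radial}

A map is \emph{radial} if it has the form $R(\rho)e^{i\theta}$. We need the radial harmonic map
whose outer radius falls slightly short of $S$.

\begin{lemma}\label{lem:radial}
Let $\eps\ge0$ satisfy $S(1-\eps^2)>s$, and put
\[
H(z)=z+b\left(z-\frac1{\bar z}\right),\qquad b=\frac{S(1-\eps^2)-s}{s-s^{-1}}>0.
\]
Then $H(e^{i\theta})=e^{i\theta}$, $H(se^{i\theta})=S(1-\eps^2)e^{i\theta}$, and
\begin{equation}\label{eq:margin}
\kappa\re H_z-|H_{\bar z}|\ge\eps^2+b(1-\rho^{-2}).
\end{equation}
\end{lemma}

\begin{proof}
The boundary values follow by substitution. We have $H_z=1+b$ and $|H_{\bar z}|=b\rho^{-2}$. Since
$1-\kappa=(s-s^{-1})/(S-s^{-1})$,
\[
\kappa(1+b)-b=\kappa-(1-\kappa)b=\frac{S\eps^2}{S-s^{-1}}\ge\eps^2.
\]
Adding $b(1-\rho^{-2})$ gives \eqref{eq:margin}.
\end{proof}

For $\eps=0$ the map $H$ is the extremal proposed in \cite{IKO2012}, and
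$|\omega_H|=\kappa\rho^{-2}$.

\section{An explicit family of non-radial counterexamples}\label{sec:main}

We shall add to $H$ a correction that restores the outer radius $S$ and whose derivative is smaller
than the right-hand side of \eqref{eq:margin}. The following lemma will show that the sum is a
diffeomorphism.

\begin{lemma}\label{lem:diffeo}
Let $h$ be $C^1$ on the closure of $A=A(1,s)$, with $|h_{\bar z}|<\re h_z$ there. Suppose that
$h(z)=z$ for $|z|=1$ and $|h(z)|=S$ for $|z|=s$. Then $h$ is an orientation-preserving
diffeomorphism of $A$ onto $A(1,S)$.
\end{lemma}

\begin{proof}
Extend $h$ continuously to the disk $|z|\le s$ by setting $h(z)=z$ for $|z|<1$. Let $z$ and $z+v$
be distinct points of this disk. The segment between them meets the unit circle at most twice, and
at its other points
\[
\frac{\mathrm d}{\mathrm dt}\re\frac{h(z+tv)}{v}
=\re\left(h_z+\frac{\bar v}{v}h_{\bar z}\right)\ge\re h_z-|h_{\bar z}|>0.
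\]
Hence $h(z+v)\ne h(z)$. Thus the extended map is injective, and in particular $|h|>1$ in $A$.

The Jacobian $|h_z|^2-|h_{\bar z}|^2$ is positive, so $h$ is a local diffeomorphism in $A$ and
$h(A)$ is open. Therefore $|h|$ has no maximum in $A$, which gives $|h|<S$ there. Now
$h(A)=h(\overline A)\cap A(1,S)$ is both open and closed in the connected set $A(1,S)$, so it is
all of $A(1,S)$.
\end{proof}

\begin{theorem}[Kalaj--Liu--Zhu]\label{thm:main}
For every $1<s<S$ there is a non-radial harmonic orientation-preserving diffeomorphism $h$ of
$A(1,s)$ onto $A(1,S)$ with
\[
\norm{\omega_h}_\infty<\kappa=\frac{S-s}{S-s^{-1}}.
\]
In particular, Conjecture~\ref{conj:iko} fails for each such pair $(s,S)$.
\end{theorem}

\begin{proof}
Put $C=8S/(s-s^{-1})$, and take an integer $m\ge3$ so large that
\begin{equation}\label{eq:m}
Cm^3<s^{m-2},\qquad\frac{S}{m^4}+\frac{Cs}{m}<S-s.
\end{equation}
Let $\eps=m^{-2}$. Then $S(1-\eps^2)>s$, and we take $H$ and $b$ from Lemma~\ref{lem:radial}.

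\smallskip
\emph{The map.} For an integer $n\ne0$, the harmonic function
\[
u_n(z)=\frac{z^n-\bar z^{-n}}{s^n-s^{-n}}
\]
vanishes on $|z|=1$ and equals $e^{in\theta}$ on $|z|=s$. Define
\[
h=H+E,\qquad E=-S\eps\,u_{1-m}+S(1-\eps^2)\sum_{j=1}^\infty\eps^ju_{1+jm}.
\]
By comparison with a geometric series, the sum converges locally uniformly in $A(1/\sigma,\sigma)$,
where $\sigma=s\eps^{-1/m}>s$. So $h$ is harmonic in a neighborhood of the closed annulus and may
be differentiated termwise. On the inner circle $h(z)=z$. On the outer circle, with
$\zeta=e^{im\theta}$,
\[
h(se^{i\theta})
=Se^{i\theta}\left(-\eps\bar\zeta+\frac{1-\eps^2}{1-\eps\zeta}\right)
=Se^{i\theta}\,\frac{1-\eps\bar\zeta}{1-\eps\zeta}.
\]
The last fraction has modulus one and is not constant. Hence $|h|=S$ on $|z|=s$, and $h$ is not
radial.

\smallskip
\emph{The estimate.} Let $1\le\rho\le s$ and $p=|n|$. Since $s^p-s^{-p}\ge s^{p-1}(s-s^{-1})$,
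\[
\norm{Du_n}=p\,\frac{\rho^{p-1}+\rho^{-p-1}}{s^p-s^{-p}}
\le\frac{2p}{s-s^{-1}}\left(\frac\rho s\right)^{p-1}.
\]
Every term of $E$ has $p\ge m-1$, and, as $\eps\le1/9$,
\[
(m-1)\eps+\sum_{j=1}^\infty(1+jm)\eps^j
\le m\eps+\frac{2m\eps}{(1-\eps)^2}\le4m\eps=\frac4m.
\]
Therefore
\begin{equation}\label{eq:error}
\norm{DE}\le\frac Cm\left(\frac\rho s\right)^{m-2}.
\end{equation}
Because $0<\kappa<1$, the bounds \eqref{eq:margin} and \eqref{eq:error} give
\[
\kappa\re h_z-|h_{\bar z}|
\ge\Psi(\rho):=\frac1{m^4}+b(1-\rho^{-2})-\frac Cm\left(\frac\rho s\right)^{m-2}.
\]
Each of the three terms of $\Psi$ is concave in $\rho$, and by \eqref{eq:m}
\[
\Psi(1)=\frac1{m^4}-\frac{C}{ms^{m-2}}>0,\qquad
\Psi(s)>\frac{S(1-m^{-4})-s}{s}-\frac Cm>0.
\]
So $\Psi>0$ on $[1,s]$, which proves \eqref{eq:key}.

\smallskip
By \eqref{eq:key} and Lemma~\ref{lem:diffeo}, $h$ is an orientation-preserving diffeomorphism of
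$A(1,s)$ onto $A(1,S)$. Also by \eqref{eq:key}, $|\omega_h|$ is continuous and less than $\kappa$
on the closed annulus, so $k:=\norm{\omega_h}_\infty<\kappa$. Thus $h$ is $K$-quasiconformal with
$K=(1+k)/(1-k)$, while \eqref{eq:kappa}, and with it \eqref{eq:upper}, fails.
\end{proof}

\begin{remark}
For $(s,S)=(2,3)$ we have $C=16$, and \eqref{eq:m} becomes $16m^3<2^{m-2}$ and $3m^{-4}+32/m<1$.
Both hold for $m=33$. This gives a specific map of $A(1,2)$ onto $A(1,3)$ with
$\norm{\omega_h}_\infty<2/5$. We have not tried to optimize the constants.
\end{remark}

\section{Concluding remarks}\label{sec:conclusion}

Like the maps in \cite{KLZ}, ours are smooth up to the boundary and fix the inner circle pointwise.
By \eqref{eq:error}, as $m\to\infty$ they converge in $C^1$ on the closed annulus to the radial map
of $A(1,s)$ onto $A(1,S)$. So the radial map does not minimize $\norm{\omega_h}_\infty$ even
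locally. This convergence and Theorem~\ref{thm:main} are the only properties of the counterexamples
used in \cite[Theorem~5.1]{KLZ} to produce vertical-periodic minimal surfaces of smaller slope than
the helicoidal model, so the present maps serve there as well. Our argument does not determine the
infimum of $\norm{\omega_h}_\infty$, a problem posed in \cite[Section~6]{KLZ}.

\begin{thebibliography}{9}

\bibitem{IKO2011}
T.~Iwaniec, L.~V. Kovalev and J.~Onninen,
\emph{The Nitsche conjecture},
J. Amer. Math. Soc. \textbf{24} (2011), 345--373.

\bibitem{IKO2012}
T.~Iwaniec, L.~V. Kovalev and J.~Onninen,
\emph{Doubly connected minimal surfaces and extremal harmonic mappings},
J. Geom. Anal. \textbf{22} (2012), 726--762; arXiv:0912.3542.

\bibitem{KLZ}
D.~Kalaj, J.~Liu and J.-F. Zhu,
\emph{On an Iwaniec--Kovalev--Onninen conjecture for harmonic quasiconformal annulus mappings},
arXiv:2609.29795 (2026).

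\bibitem{Mocanu1981}
P.~T. Mocanu,
\emph{Sufficient conditions of univalency for complex functions in the class $C^1$},
Anal. Num\'er. Th\'eor. Approx. \textbf{10} (1981), 75--79.

\bibitem{Nitsche1962}
J.~C.~C. Nitsche,
\emph{On the module of doubly-connected regions under harmonic mappings},
Amer. Math. Monthly \textbf{69} (1962), 781--782.

\bibitem{Noshiro1934}
K.~Noshiro,
\emph{On the theory of schlicht functions},
J. Fac. Sci. Hokkaido Univ. \textbf{2} (1934), 129--155.

\bibitem{WangZhong}
Z.-G. Wang and D.~Zhong,
\emph{A counterexample to an open problem of Dorff},
arXiv:2609.11556 (2026).

\bibitem{Warschawski1935}
S.~E. Warschawski,
\emph{On the higher derivatives at the boundary in conformal mapping},
Trans. Amer. Math. Soc. \textbf{38} (1935), 310--340.

\end{thebibliography}

\end{document}
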